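\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand\E{\mathop{\mathbf{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathbf{val}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbf{Q}}

\title{Parallel Repetition of Projection Games\\ with Three or More Entangled Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a projection game with $k\geqslant 3$ players and entangled value $1-\eps$. We show that entangled players win $n$ parallel copies of $G$ with probability at most $\exp(-\Omega(\eps^2n/k^2))$, whatever the question distribution and the size of the game. Along the way, we show that the entangled value of such a game is at most its classical value raised to the power $(k-2)/(2k-2)$. This power and the quadratic dependence on $\eps$ are both optimal for every $k$.
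\end{abstract}

\section{Introduction}

This paper concerns one-round games among $k$ players who share an entangled state, and the rate at which their chance of winning drops when many copies are played at once.

A $k$-player game $G$ starts with a verifier drawing a {\em challenge} $q$ from a distribution $\mu$ on a finite set. The challenge specifies a question $x^i\in\mathcal{X}_i$ for each player $i\in[k]$, and it may also contain coins that the verifier keeps to itself. Player $i$ sees only $x^i$ and returns an answer $a^i$ from a finite set $\mathcal{A}_i$. The players win if a predicate $V(q,a^1,\ldots,a^k)$ holds. The {\em classical value} $\val(G)$ is the largest winning probability when each $a^i$ is a function of $x^i$. The {\em entangled value} $\val^*(G)\geqslant\val(G)$ is the supremum of the winning probability when the players obtain their answers by measuring their parts of a shared quantum state.

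In the repeated game $G^{\otimes n}$, the verifier draws $n$ independent challenges. Each player receives all $n$ of their questions together and returns $n$ answers, and the players must win every copy. Since a player may use one joint measurement for all the copies, $\val^*(G^{\otimes n})$ can exceed $\val^*(G)^n$. The parallel repetition problem asks whether it is nevertheless exponentially small when $\val^*(G)<1$, and at what rate.

For classical players, Raz~\cite{Raz98} proved exponential decay when $k=2$. Rao~\cite{Rao11} obtained the bound $\exp(-\Omega(\eps^2n))$ for $2$-player projection games of value $1-\eps$, with no dependence on the size of the game, and Dinur and Steurer~\cite{DS14} treated projection games of small value. Exponential decay is now known for every $k$ and every game, by a theorem of Gemini~\cite{Gem26} (see Mittal's exposition~\cite{Mit26}). There the rate depends on the game, and for $k\geqslant4$ it must depend on the number of questions.

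For two entangled players, exponential decay was first shown for XOR games~\cite{CSUU08} and unique games~\cite{KRT10}. Dinur, Steurer, and Vidick~\cite{DSV15} proved the size-independent bound $\exp(-\Omega(\eps^{12}n))$ for projection games of entangled value $1-\eps$, and they listed the case of three players among their open questions. For general $2$-player games, Yuen~\cite{Yue16} gave polynomial decay, and OpenAI~\cite{Ope26} recently gave exponential decay at a rate that depends on the answer length.

Much less is known for three or more entangled players. Chung, Wu, and Yuen~\cite{CWY15} proved exponential decay when the players' questions are independent. Zhao, Wang, and Huang~\cite{ZWH26} proved exponential decay of the bias under XOR repetition, for $3$-player XOR games of entangled bias below $1$ and for $k$-player XOR games of commuting-operator bias below $1$. Their rate depends on the game.

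We settle the problem for projection games with any number $k\geqslant 3$ of entangled players. The definition below is that of Bhangale, Braverman, Khot, Liu, and Minzer~\cite{BBKLM24}, who proved exponential decay of the {\em classical} value of these games, at a rate depending on the game.

\begin{definition}
\label{def:projection}
A $k$-player game is a projection game if each challenge $q$ comes with a finite set of labels $\mathcal{Z}_q$ and maps $\sigma^i_q:\mathcal{A}_i\to\mathcal{Z}_q$ such that the players win exactly when
$$\sigma^1_q(a^1)=\sigma^2_q(a^2)=\cdots=\sigma^k_q(a^k).$$
It is a unique game if all these maps are bijections.
\end{definition}

\begin{theorem}
\label{thm:main}
Let $k\geqslant3$ and $L>0$, and let $G$ be a $k$-player projection game with $\val^*(G)\leqslant e^{-L}$. Then for all $n\geqslant1$,
$$\val^*(G^{\otimes n})\leqslant\exp\left(-\frac{\min\{L,L^2\}\,n}{176k^2}\right).$$
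In particular, if $\val^*(G)=1-\eps$, then $\val^*(G^{\otimes n})\leqslant\exp(-\eps^2n/(176k^2))$.
\end{theorem}

The bound does not involve the number of questions, the number of answers, or the distribution $\mu$. To our knowledge, no decay was previously known for this class of games with entangled players.

One cannot derive Theorem~\ref{thm:main} by discarding or merging players and invoking a $2$-player theorem. For example, take the Magic Square game, in which one player receives an equation, the other receives one of its variables, and they must agree on the value of that variable. Add a third player who receives the same variable and must also agree. Every $2$-player game obtained by discarding one player, or by merging two, has entangled value $1$. Yet the $3$-player game has entangled value less than $1$.

The last assertion is an instance of our second result, which compares the two values of a projection game.

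\begin{theorem}
\label{thm:gap}
For $k\geqslant3$, every $k$-player projection game $G$ satisfies
$$\val^*(G)\leqslant\val(G)^{\frac{k-2}{2k-2}}\leqslant\val(G)^{1/4}.$$
\end{theorem}

No such power bound holds for two players, even for unique games~\cite{KRT10,BRSW12}. The idea that a consistency check with a third player limits the use of entanglement appears in the work of Kempe, Kobayashi, Matsumoto, Toner, and Vidick~\cite{KKMTV11}. Their bound applies to values very close to $1$ and loses a polynomial in the number of questions. For $G^{\otimes n}$ the number of questions is exponential in $n$, and the values that interest us are exponentially small, so we need the full strength of Theorem~\ref{thm:gap}.

Neither the power in Theorem~\ref{thm:gap} nor the power of $\eps$ in Theorem~\ref{thm:main} can be improved.

\begin{theorem}
\label{thm:tight}
Fix $k\geqslant3$.
\begin{enumerate}
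\item There is a sequence of $k$-player unique games $G$ along which $\val(G)\to0$ and $\val^*(G)\geqslant\val(G)^{\frac{k-2}{2k-2}+o(1)}$.
\item For arbitrarily small $\eps>0$, there is a $k$-player unique game $G$ with $\val^*(G)=1-\eps$ and $\val^*(G^{\otimes n})\geqslant\frac12\exp(-C\eps^2n)$ for all $n\geqslant 1$. Here $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

The method also applies when the labels must form a codeword of a code other than the repetition code. Call a game {\em $t$-determined} if each challenge $q$ comes with maps $\sigma^i_q:\mathcal{A}_i\to\mathcal{Z}_q$ and a set $\mathcal{C}_q\subseteq\mathcal{Z}_q^k$ such that
\begin{itemize}
\item the players win exactly when $(\sigma^1_q(a^1),\ldots,\sigma^k_q(a^k))\in\mathcal{C}_q$, and
\item two elements of $\mathcal{C}_q$ that agree in $t$ positions are equal.
\end{itemize}
Projection games are $1$-determined. A test that sends $k$ distinct collinear points to $k$ players, and checks that the answers fit a polynomial of degree less than $t$, is $t$-determined.

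\begin{theorem}
\label{thm:codes}
Let $G$ be a $t$-determined $k$-player game with $1\leqslant t<k/2$. If $\val^*(G)<1$, then $\val^*(G^{\otimes n})\leqslant\exp(-\Omega_G(n))$.
\end{theorem}

All our results are for the usual tensor-product model of entanglement. The proofs do not cover commuting-operator strategies, and we do not claim that the factor $k^2$ in Theorem~\ref{thm:main} is optimal.

\subsection{Proof outline}

The $2$-player proof of~\cite{DSV15} turns an entangled strategy for $G^{\otimes n}$ into an entangled strategy for $G$. To do so, the players must prepare a state that each of them knows only approximately. The procedure for this relies on the Schmidt decomposition, which is unavailable for three parties. We avoid preparing any state by passing through classical strategies, in two steps.
\begin{enumerate}
\item An entangled strategy for $G^{\otimes n}$ that wins with probability $\eta$ gives a classical strategy for $G^{\otimes n}$ that wins with probability at least $\eta^4$.
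\item A classical strategy for $G^{\otimes n}$ that wins with probability $e^{-\delta n}$ gives a classical strategy for $G$ that wins with probability at least $\exp(-6k\sqrt\delta-4k^2\delta)$.
\end{enumerate}

\paragraph{Removing the entanglement.} Once the measurements are fixed, the best shared state is a top eigenvector $\psi$ of the operator that describes winning. We replace $\psi$ by the product state $\phi$ that has the largest overlap with it. The overlap may be tiny, but it cancels when the eigenvalue equation is tested against $\phi$. This is the {\em argmax rounding} of Jeronimo, Wu, and Xu~\cite{JWX26}, who used it to prove de Finetti theorems (see also~\cite{GJLLWX26}). In our setting it gives
$$\eta\leqslant\E_{q}\sum_{z}\prod_{i=1}^k\sqrt{p^i_q(z)},$$
where $p^i_q$ is the distribution of the label of player $i$ when the players measure $\phi$. For $k=2$, the inner sum equals $1$ whenever the two distributions coincide, even if they are spread over many labels. For $k\geqslant3$, it can be large only if some label is likely for all the players. In that case they agree with good probability without any entanglement.

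\paragraph{Isolating one coordinate.} The second step needs a classical bound that is independent of the size of the game, which~\cite{BBKLM24,Gem26} do not provide. We prove one in the information-theoretic framework of~\cite{Raz98,Hol09,Rao11}. Condition on winning, and split the coordinates at random into blocks $S_0,S_1,\ldots,S_k$. On $S_0$, reveal the challenges and the winning labels. On $S_i$, for $i\geqslant1$, reveal only the questions of player $i$.

We use the projection property in the way that~\cite{BBKLM24} do: on a given challenge, the answer of any one player fixes the label. It follows that, for each $i\geqslant 1$, the labels on $S_0$ can be computed without the hidden part of block $S_i$. The hidden parts of the blocks are nearly independent, so these labels have little entropy given the revealed challenges and questions.

Now consider a typical coordinate $j$, together with everything revealed in the other coordinates. By placing $j$ in $S_0$, we see that this data and the $j$th challenge nearly determine the $j$th label. By placing $j$ in $S_i$, we see that player $i$ can approximately sample the data, and a matching answer, from their $j$th question alone. Correlated sampling then gives a strategy for $G$.

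\section{Preliminaries}

Logarithms are natural. We write $x^i$ for the question that the challenge $q$ gives to player $i$, and $\mu(\cdot\mid x^i)$ for $\mu$ conditioned on that question. Shared or private randomness does not increase $\val(G)$, since it can be fixed.

\subsection{Entangled strategies and repeated games}

An entangled strategy consists of finite-dimensional Hilbert spaces $\mathcal{H}_1,\ldots,\mathcal{H}_k$, a unit vector $\psi\in\mathcal{H}_1\otimes\cdots\otimes\mathcal{H}_k$, and positive semidefinite operators $M^i_{x,a}$ on $\mathcal{H}_i$ with $\sum_{a\in\mathcal{A}_i}M^i_{x,a}=I$ for each $x\in\mathcal{X}_i$. On challenge $q$, the answers $(a^1,\ldots,a^k)$ occur with probability
$$\big\langle\psi,\ (M^1_{x^1,a^1}\otimes\cdots\otimes M^k_{x^k,a^k})\,\psi\big\rangle.$$
The supremum defining $\val^*(G)$ is over strategies of all dimensions.

\begin{fact}
\label{fact:closed}
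If $G$ is a projection game, then so is $G^{\otimes n}$. If $G$ is $t$-determined, then so is $G^{\otimes n}$.
\end{fact}
\begin{proof}
Take the label of a player in $G^{\otimes n}$ to be the tuple of their $n$ labels. If two accepted label tuples agree for $t$ players, then they agree for those players in every coordinate, and so they are equal in every coordinate.
\end{proof}

The following result is used only for Theorem~\ref{thm:codes}.

\begin{theorem}[{\cite{Gem26}; see~\cite[Theorem 1.1]{Mit26}}]
\label{thm:gemini}
For every $k\geqslant2$ and every $k$-player game $G$ with $\val(G)<1$, there is $c>0$ such that $\val(G^{\otimes n})\leqslant e^{-cn}$ for all $n\geqslant1$.
\end{theorem}

In these references the predicate depends only on the questions and answers. To allow private coins, add a player who receives the whole challenge and has a single possible answer.

\subsection{Information theory}

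All random variables in entropy expressions take finitely many values. We write $P_U$ for the law of $U$ and $P_{U\mid Y}$ for its conditional law given $Y$. Entropy, mutual information, and relative entropy are denoted by $H$, $I$, and $\KL$. We use the chain rules and the data processing inequality freely, along with the following standard inequalities.

\begin{fact}
\label{fact:info}
\leavevmode
\begin{enumerate}
\item For any distributions $\nu_1,\ldots,\nu_r$, we have $\sum_j\KL(P_{U_j}\|\nu_j)\leqslant\KL(P_{U_1,\ldots,U_r}\|\nu_1\otimes\cdots\otimes\nu_r)$.
\item If $Y$ is a function of $Y'$ and $(\nu_y)$ is any family of distributions, then $I(U;Y'\mid Y)\leqslant\E\,\KL(P_{U\mid Y'}\|\nu_Y)$.
\item For distributions $p$ and $s$, we have $\sum_\omega(\sqrt{p(\omega)}-\sqrt{s(\omega)})^2\leqslant\KL(p\|s)$.
\end{enumerate}
\end{fact}
\begin{proof}
In the first item, the right side equals the left side plus $\sum_jH(U_j)-H(U_1,\ldots,U_r)$. In the second, it equals the left side plus $\E\,\KL(P_{U\mid Y}\|\nu_Y)$. For the third, let $b=\sum_\omega\sqrt{p(\omega)s(\omega)}$. The left side is $2-2b\leqslant-2\ln b$, and $-2\ln b\leqslant\KL(p\|s)$ by Jensen's inequality.
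\end{proof}

\subsection{Correlated sampling}

We need the correlated sampling procedure of~\cite{Bro97,KT02,Hol09} in a form that remains useful when the distributions are far apart. Sampling in that regime was also used by Braverman and Garg~\cite{BG15} for games of small value.

\begin{lemma}
\label{lemma:sampling}
Suppose that each player $i\in[k]$ is given a distribution $s_i$ on a common finite set. Using shared randomness and no communication, each player can output an element of the support of $s_i$ so that, for every $\omega$,
$$\Pr[\mbox{all players output }\omega]\geqslant\frac{\min_is_i(\omega)}{\sum_{\omega'}\max_is_i(\omega')}.$$
\end{lemma}
\begin{proof}
The players share independent exponential random variables $\xi_\omega$ of mean $1$. Player $i$ outputs the $\omega$ that minimizes $\xi_\omega/s_i(\omega)$, where division by zero gives $\infty$.

Fix $\omega$ with $m=\min_is_i(\omega)>0$, and put $M(\omega')=\max_is_i(\omega')$. All players output $\omega$ if $\xi_\omega/m<\xi_{\omega'}/M(\omega')$ for every $\omega'\neq\omega$. This event has probability $m/(m+\sum_{\omega'\neq\omega}M(\omega'))$, and $m\leqslant M(\omega)$.
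\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Section~\ref{sec:round} carries out the first step of the outline and proves Theorem~\ref{thm:gap}. Sections~\ref{sec:isolate} and~\ref{sec:single} carry out the second step and involve only classical strategies. Theorem~\ref{thm:tight} is proved in the appendix.

\subsection{Rounding an entangled strategy}
\label{sec:round}

We begin with the form of argmax rounding that we need.

\begin{lemma}
\label{lemma:argmax}
Let $T=\sum_w\gamma_w\,B^1_w\otimes\cdots\otimes B^k_w$ be a finite sum, where $\gamma_w\geqslant0$ and $B^i_w$ is an operator on the finite-dimensional space $\mathcal{H}_i$ with $0\preceq B^i_w\preceq I$. Then there are unit vectors $\phi_i\in\mathcal{H}_i$ such that
$$\|T\|\leqslant\sum_w\gamma_w\prod_{i=1}^k\langle\phi_i,B^i_w\phi_i\rangle^{1/2}.$$
\end{lemma}
\begin{proof}
Since $T$ is positive semidefinite, it has a unit eigenvector $\psi$ with eigenvalue $\|T\|$. Choose unit vectors $\phi_1,\ldots,\phi_k$ so that $\phi=\phi_1\otimes\cdots\otimes\phi_k$ maximizes $|\langle\phi,\psi\rangle|$, and call the maximum $c$. Product vectors span the whole space, so $c>0$. By homogeneity, arbitrary vectors $v_i\in\mathcal{H}_i$ satisfy
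$$|\langle v_1\otimes\cdots\otimes v_k,\psi\rangle|\leqslant c\prod_i\|v_i\|.$$
Therefore
$$c\,\|T\|=|\langle\phi,T\psi\rangle|=|\langle T\phi,\psi\rangle|\leqslant\sum_w\gamma_w\big|\langle B^1_w\phi_1\otimes\cdots\otimes B^k_w\phi_k,\psi\rangle\big|\leqslant c\sum_w\gamma_w\prod_i\|B^i_w\phi_i\|.$$
Now divide by $c$, and note that $\|B^i_w\phi_i\|^2\leqslant\langle\phi_i,B^i_w\phi_i\rangle$ because $(B^i_w)^2\preceq B^i_w$.
\end{proof}

Theorem~\ref{thm:gap} is the case $t=1$ of the next lemma.

\begin{lemma}
\label{lemma:gap}
If $G$ is a $t$-determined $k$-player game with $1\leqslant t<k/2$, then $\val^*(G)\leqslant\val(G)^{\frac{k-2t}{2k-2t}}$.
\end{lemma}
\begin{proof}
Fix an entangled strategy with winning probability $\eta$. For a challenge $q$ and a label $z$, let
$$B^i_{q,z}=\sum_{a\,:\,\sigma^i_q(a)=z}M^i_{x^i,a}.$$
Then $\eta=\langle\psi,T\psi\rangle\leqslant\|T\|$, where
$$T=\E_{q\sim\mu}\ \sum_{c\in\mathcal{C}_q}B^1_{q,c_1}\otimes\cdots\otimes B^k_{q,c_k}.$$
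Take the vectors $\phi_i$ that Lemma~\ref{lemma:argmax} gives for $T$. They do not depend on $q$. Put $p^i_q(z)=\langle\phi_i,B^i_{q,z}\phi_i\rangle$, which is a probability distribution on $\mathcal{Z}_q$, and put $g_q(c)=\prod_ip^i_q(c_i)$. The lemma says that
\begin{equation}
\label{eq:half}
\eta\leqslant\E_q\sum_{c\in\mathcal{C}_q}g_q(c)^{1/2}.
\end{equation}

We bound two other moments of $g$. Consider the classical strategy in which player $i$, on question $x$, independently answers $a$ with probability $\langle\phi_i,M^i_{x,a}\phi_i\rangle$. On challenge $q$, it produces the label tuple $c$ with probability $g_q(c)$. Hence
\begin{equation}
\label{eq:one}
\E_q\sum_{c\in\mathcal{C}_q}g_q(c)\leqslant\val(G).
\end{equation}
Next, let $J_1,\ldots,J_k\subseteq[k]$ be the cyclic intervals of length $t$. Each player lies in exactly $t$ of them, so H\"older's inequality gives, for every $q$,
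\begin{equation}
\label{eq:small}
\sum_{c\in\mathcal{C}_q}g_q(c)^{t/k}=\sum_{c\in\mathcal{C}_q}\prod_{r=1}^k\Big(\prod_{i\in J_r}p^i_q(c_i)\Big)^{1/k}\leqslant\prod_{r=1}^k\Big(\sum_{c\in\mathcal{C}_q}\prod_{i\in J_r}p^i_q(c_i)\Big)^{1/k}\leqslant1.
\end{equation}
The last step holds because distinct elements of $\mathcal{C}_q$ have distinct restrictions to $J_r$.

The number $\theta=\frac{k-2t}{2k-2t}\in(0,1)$ satisfies $\frac12=\theta+(1-\theta)\frac tk$. Applying H\"older's inequality to~\eqref{eq:half}, and then using~\eqref{eq:one} and~\eqref{eq:small}, we get
$$\eta\leqslant\Big(\E_q\sum_{c\in\mathcal{C}_q}g_q(c)\Big)^{\theta}\Big(\E_q\sum_{c\in\mathcal{C}_q}g_q(c)^{t/k}\Big)^{1-\theta}\leqslant\val(G)^\theta.$$
Taking the supremum over strategies proves the lemma.
\end{proof}

\subsection{Isolating one coordinate}
\label{sec:isolate}

In this subsection, $G$ is a $k$-player projection game, and we fix a deterministic strategy for $G^{\otimes n}$ that wins with probability $e^{-\delta n}>0$. Let $\Q=(Q_1,\ldots,Q_n)$ be distributed as $\mu^{\otimes n}$ conditioned on this strategy winning. Then
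\begin{equation}
\label{eq:budget}
\KL(P_\Q\|\mu^{\otimes n})=\delta n.
\end{equation}
Let $X^i_j$ and $A^i_j$ be the question and the answer of player $i$ in coordinate $j$. Since the players win, the label
$$Z_j=\sigma^i_{Q_j}(A^i_j)$$
is the same for all $i$. A set in a subscript denotes the tuple of variables indexed by that set.

Given a partition $[n]=S_0\cup S_1\cup\cdots\cup S_k$, whose parts may be empty, define
$$R=(Q_{S_0},X^1_{S_1},\ldots,X^k_{S_k}),\qquad R_i=(Q_{[n]\setminus S_i},X^i_{S_i})\quad\mbox{for }i\in[k].$$
The variable $R_i$ determines all $n$ questions of player $i$, and hence all of that player's answers. It also contains $Q_{S_0}$. We record the consequence.

\begin{fact}
\label{fact:determines}
For every $i\in[k]$, the variables $R$, $A^i_{[n]}$, and $Z_{S_0}$ are functions of $R_i$.
\end{fact}

\begin{claim}
\label{claim:partition}
For every fixed partition, the following hold.
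\begin{enumerate}
\item $\sum_{j\in S_i}I(Q_j;R_i\mid X^i_j)\leqslant\delta n$ for each $i\in[k]$.
\item $H(Z_{S_0}\mid R)\leqslant(k-1)\delta n$.
\end{enumerate}
\end{claim}
\begin{proof}
Write $U_i=Q_{S_i}$. Under $\mu^{\otimes n}$, the conditional law of $U_i$ given $R_i$ is $\bigotimes_{j\in S_i}\mu(\cdot\mid X^i_j)$. So~\eqref{eq:budget} and the chain rule give
\begin{equation}
\label{eq:block}
\E\,\KL\Big(P_{U_i\mid R_i}\,\Big\|\,\bigotimes_{j\in S_i}\mu(\cdot\mid X^i_j)\Big)\leqslant\delta n.
\end{equation}
The first item follows by applying Fact~\ref{fact:info}(1), and then Fact~\ref{fact:info}(2) to each $j\in S_i$ with $Y=X^i_j$ and $Y'=R_i$.

For the second item, write $U_{-i}=(U_r)_{r\in[k]\setminus\{i\}}$. The variables $R_i$ and $(R,U_{-i})$ determine each other, and the product distribution in~\eqref{eq:block} depends only on $R$. By Fact~\ref{fact:info}(2),
$$I(U_i;U_{-i}\mid R)\leqslant\delta n.$$
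By Fact~\ref{fact:determines}, $Z_{S_0}$ is a function of $(R,U_{-i})$ for each $i$. We use this first for $i=k$, and then for each $i<k$:
\begin{align*}
H(Z_{S_0}\mid R)&=I(Z_{S_0};U_1,\ldots,U_{k-1}\mid R)\\
&=\sum_{i=1}^{k-1}I(Z_{S_0};U_i\mid R,U_1,\ldots,U_{i-1})\\
&\leqslant\sum_{i=1}^{k-1}I(U_{i+1},\ldots,U_k;U_i\mid R,U_1,\ldots,U_{i-1})\\
&\leqslant\sum_{i=1}^{k-1}I(U_{-i};U_i\mid R)\leqslant(k-1)\delta n.\qedhere
\end{align*}
\end{proof}

We now choose the partition at random. Let $\pi_1,\ldots,\pi_n$ be independent of each other and of $\Q$, with $\Pr[\pi_j=0]=1/2$ and $\Pr[\pi_j=i]=1/(2k)$ for $i\in[k]$. Put $S_i=\{j:\pi_j=i\}$, and define
$$Y_\ell=\begin{cases}(Q_\ell,Z_\ell)&\mbox{if }\pi_\ell=0,\\ X^i_\ell&\mbox{if }\pi_\ell=i\in[k],\end{cases}\qquad\qquad\Omega_j=(\pi_\ell,Y_\ell)_{\ell\neq j}.$$

\begin{claim}
\label{claim:coordinate}
Averaging over a uniformly random $j\in[n]$, we have
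\begin{align*}
\E_j\,\KL(P_{Q_j}\|\mu)&\leqslant\delta,\\
\E_j\,\sum_{i=1}^kI(Q_j;\Omega_j,A^i_j\mid X^i_j)&\leqslant2k^2\delta,\\
\E_j\,H(Z_j\mid\Omega_j,Q_j)&\leqslant2(k-1)\delta.
\end{align*}
\end{claim}
\begin{proof}
The first bound follows from~\eqref{eq:budget} and Fact~\ref{fact:info}(1). For the other two, note that $\pi_j$ is independent of $(\Q,\Omega_j)$, so we may condition on any value of $\pi_j$. Below, information quantities inside $\E_\pi$ are computed with the partition held fixed, and $Y_{-j}=(Y_\ell)_{\ell\neq j}$.

Condition on $\pi_j=i$, where $i\in[k]$. For a fixed partition, $(Y_{-j},A^i_j)$ is a function of $R_i$ by Fact~\ref{fact:determines}. Since $\pi$ is independent of $\Q$,
\begin{align*}
I(Q_j;\Omega_j,A^i_j\mid X^i_j)&=\E_\pi\big[I(Q_j;Y_{-j},A^i_j\mid X^i_j)\ \big|\ \pi_j=i\big]\\
&\leqslant2k\,\E_\pi\big[\mathbf{1}_{j\in S_i}\,I(Q_j;R_i\mid X^i_j)\big].
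\end{align*}
By Claim~\ref{claim:partition}(1), the sum over $j$ is at most $2k\delta n$. Summing over $i$ gives the second bound.

Now condition on $\pi_j=0$. For a fixed partition, $(Y_{-j},Q_j)$ carries the same information as $(R,Z_{S_0\setminus\{j\}})$. Hence
$$\sum_jH(Z_j\mid\Omega_j,Q_j)=2\,\E_\pi\sum_{j\in S_0}H(Z_j\mid R,Z_{S_0\setminus\{j\}})\leqslant2\,\E_\pi H(Z_{S_0}\mid R).$$
The inequality uses the chain rule and the fact that conditioning does not increase entropy. Claim~\ref{claim:partition}(2) now gives the third bound.
\end{proof}

\subsection{A strategy for a single copy}
\label{sec:single}

The next lemma turns the three quantities in Claim~\ref{claim:coordinate} into a lower bound on $\val(G)$. It does not require them to be small.

\begin{lemma}
\label{lemma:single}
Let $G$ be a $k$-player projection game. Let $(Q,A^1,\ldots,A^k,Z,\Omega)$ be jointly distributed, where $Q$ is a challenge in the support of $\mu$ with questions $X^1,\ldots,X^k$, and $\sigma^i_Q(A^i)=Z$ for all $i$. Put $\kappa=\sum_iI(Q;\Omega,A^i\mid X^i)$. Then
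$$\ln\frac1{\val(G)}\leqslant\KL(P_Q\|\mu)+\kappa+4\sqrt\kappa+(k-1)H(Z\mid\Omega,Q).$$
\end{lemma}
\begin{proof}
Write $P$ for the joint law, and define
$$s_i(\omega\mid q)=P(\Omega=\omega\mid X^i=x^i),\qquad t_i(z\mid\omega,q)=P(\sigma^i_q(A^i)=z\mid\Omega=\omega,X^i=x^i).$$
Also put $N(q)=\sum_\omega\max_is_i(\omega\mid q)$.

The strategy for $G$ is as follows. Player $i$ knows the distribution $s_i(\cdot\mid q)$, since it depends only on $x^i$, and uses it in Lemma~\ref{lemma:sampling} to select some $\omega$. The player then privately samples an answer from the law of $A^i$ given $\Omega=\omega$ and $X^i=x^i$. On a question that has probability zero under $P$, the player answers arbitrarily.

The players win if they all select the same $\omega$ and all produce the same label $z$. Summing over the support of $(Q,\Omega,Z)$, on which every factor below is positive, we get
$$\val(G)\geqslant\sum_{q,\omega,z}\mu(q)\,\frac{\min_is_i(\omega\mid q)}{N(q)}\prod_{i=1}^kt_i(z\mid\omega,q).$$
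Write this sum as an expectation under $P$ and apply Jensen's inequality. After regrouping the logarithms, the result is
\begin{equation}
\label{eq:jensen}
\begin{split}
\ln\frac1{\val(G)}\leqslant{}&\KL(P_Q\|\mu)+(k-1)H(Z\mid\Omega,Q)\\
&+\sum_{i=1}^k\E\ln\frac{P(Z\mid\Omega,Q)}{t_i(Z\mid\Omega,Q)}+\E\max_i\ln\frac{P(\Omega\mid Q)}{s_i(\Omega\mid Q)}+\E\ln N(Q).
\end{split}
\end{equation}
It remains to bound the three terms on the second line. Let
$$\alpha_i=I(Q;\Omega\mid X^i),\qquad\beta_i=I(Q;A^i\mid\Omega,X^i),\qquad\alpha=\sum_i\alpha_i,\qquad\beta=\sum_i\beta_i,$$
so that $\alpha+\beta=\kappa$.

\smallskip\noindent{\em The first term.} For fixed $(\omega,q)$, the distributions $P_{Z\mid\omega,q}$ and $t_i(\cdot\mid\omega,q)$ are the images of $P_{A^i\mid\omega,q}$ and $P_{A^i\mid\omega,x^i}$ under $\sigma^i_q$. By data processing, the $i$th summand is at most $\beta_i$. So the first term is at most $\beta$.

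\smallskip\noindent{\em The second term.} Put
$$h_i(q)=\sum_\omega\Big(\sqrt{P(\omega\mid q)}-\sqrt{s_i(\omega\mid q)}\Big)^2,\qquad u_i=\sqrt{\frac{s_i(\Omega\mid Q)}{P(\Omega\mid Q)}}.$$
We have $\E[-2\ln u_i]=\alpha_i$. Fact~\ref{fact:info}(3) gives $\E(1-u_i)^2\leqslant\E h_i(Q)\leqslant\alpha_i$, and the Cauchy--Schwarz inequality gives $\E u_i\leqslant1$. Decompose
$$-2\ln u=2(1-u)+f(u),\qquad\mbox{where }f(u)=2(u-1-\ln u)\geqslant0.$$
Then $\E f(u_i)=\alpha_i-2\E(1-u_i)\leqslant\alpha_i$. So the second term is
$$\E\max_i(-2\ln u_i)\leqslant2\,\E\Big(\sum_i(1-u_i)^2\Big)^{1/2}+\sum_i\E f(u_i)\leqslant2\sqrt\alpha+\alpha.$$

\smallskip\noindent{\em The third term.} For all $\omega$ and all $q$ in the support of $Q$,
$$\max_i\sqrt{s_i(\omega\mid q)}\leqslant\sqrt{P(\omega\mid q)}+\Big(\sum_i\big(\sqrt{P(\omega\mid q)}-\sqrt{s_i(\omega\mid q)}\big)^2\Big)^{1/2}.$$
Taking $\ell_2$ norms over $\omega$ gives $\sqrt{N(q)}\leqslant1+(\sum_ih_i(q))^{1/2}$. Hence
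$$\E\ln N(Q)\leqslant2\,\E\Big(\sum_ih_i(Q)\Big)^{1/2}\leqslant2\sqrt\alpha.$$

The three terms add up to at most $\alpha+\beta+4\sqrt\alpha\leqslant\kappa+4\sqrt\kappa$, and the lemma follows from~\eqref{eq:jensen}.
\end{proof}

\subsection{Finishing the proof}

We first combine the last two subsections into a bound on the classical value.

\begin{lemma}
\label{lemma:classical}
If $G$ is a $k$-player projection game with $\val(G)\leqslant e^{-L}$, where $L>0$, then
$$\val(G^{\otimes n})\leqslant\exp\left(-\frac{L^2n}{k^2(36+8L)}\right).$$
\end{lemma}
\begin{proof}
We may assume that $\val(G^{\otimes n})=e^{-\delta n}>0$. Carry out the construction of Section~\ref{sec:isolate} for an optimal strategy, and apply Lemma~\ref{lemma:single} to $(Q_j,A^1_j,\ldots,A^k_j,Z_j,\Omega_j)$ for each $j$. Averaging over $j$, using Claim~\ref{claim:coordinate} and the concavity of the square root, we obtain
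$$L\leqslant\delta+2k^2\delta+4\sqrt{2k^2\delta}+2(k-1)^2\delta\leqslant4y^2+6y,\qquad\mbox{where }y=k\sqrt\delta.$$
The function $L\mapsto L^2/(36+8L)$ is increasing for $L\geqslant0$, so
$$\frac{L^2}{36+8L}\leqslant y^2\cdot\frac{36+48y+16y^2}{36+48y+32y^2}\leqslant k^2\delta.$$
This is the required lower bound on $\delta$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.} We have $\val(G)\leqslant\val^*(G)\leqslant e^{-L}$, so Lemma~\ref{lemma:classical} applies to $G$. By Fact~\ref{fact:closed}, Theorem~\ref{thm:gap} applies to $G^{\otimes n}$. Therefore
$$\val^*(G^{\otimes n})\leqslant\val(G^{\otimes n})^{1/4}\leqslant\exp\left(-\frac{L^2n}{k^2(144+32L)}\right).$$
Since $144+32L\leqslant176\max\{1,L\}$, this proves the first assertion. For the second, take $L=\eps$ and use $1-\eps\leqslant e^{-\eps}$.\qed

\paragraph{Proof of Theorem~\ref{thm:codes}.} We have $\val(G)\leqslant\val^*(G)<1$, so Theorem~\ref{thm:gemini} gives $\val(G^{\otimes n})\leqslant e^{-cn}$ for some $c=c(G)>0$. By Fact~\ref{fact:closed} and Lemma~\ref{lemma:gap}, $\val^*(G^{\otimes n})\leqslant\exp\big(-\frac{k-2t}{2k-2t}\,cn\big)$.\qed

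\appendix

\section{Proof of Theorem~\ref{thm:tight}}

\subsection{The power in Theorem~\ref{thm:gap}}

We arrange the players in a cycle and place a Khot--Vishnoi game~\cite{KV05} on each edge. The analysis of a single edge follows Buhrman, Regev, Scarpa, and de Wolf~\cite{BRSW12}, and these games have been combined into multiplayer games before~\cite{APV20}. To obtain a unique game, we further require the values on the edges to form a Reed--Solomon codeword.

\paragraph{The game.} Let $m\geqslant k$ be a power of two, let $\F$ be the field with $m$ elements, and put $\rho=1/\sqrt{\ln m}$. Let $W\subseteq\F_2^m$ be the Hadamard code, and fix an isomorphism of additive groups $h:\F\to W$. Choose a representative for each coset of $W$. For $y\in\F_2^m$, let $\tau(y)\in\F$ be the element for which $y+h(\tau(y))$ is the representative of $y+W$. Thus $\tau(y+h(b))=\tau(y)+b$ for all $b\in\F$.

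Index both the players and the edges by $\Z_k$, with player $i$ incident to edges $i$ and $i+1$. Fix distinct elements $\lambda_e\in\F$ for $e\in\Z_k$, and let
$$\Gamma=\{(\alpha+\beta\lambda_e)_{e\in\Z_k}:\alpha,\beta\in\F\}.$$
For any two distinct positions, restriction to those positions is a bijection from $\Gamma$ to $\F^2$. The verifier proceeds as follows.
\begin{enumerate}
\item For each edge $e$, draw an independent uniform string $u_e\in\F_2^m$.
\item For each player $i$ and each $e\in\{i,i+1\}$, obtain $y^i_e$ from $u_e$ by flipping each bit independently with probability $(1-\rho)/2$. Send the coset $y^i_e+W$ to player $i$.
\item Receive $(a^i_i,a^i_{i+1})\in\F^2$ from player $i$. The label of this player is the unique $c\in\Gamma$ with $c_e=a^i_e+\tau(y^i_e)$ for $e\in\{i,i+1\}$. Accept if all $k$ labels are equal.
\end{enumerate}
This is a unique game, which we denote by $G_m$.

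\paragraph{The classical value.} Fix a deterministic strategy and a codeword $c\in\Gamma$. Let $g_i(y^i_i,y^i_{i+1})$ be the indicator that player $i$ has label $c$. In each product of two cosets of $W$, exactly one of the $m^2$ pairs has $g_i=1$. So $g_i$ has mean $m^{-2}$.

Let $\mathrm{T}_\rho$ be the noise operator on $\F_2^{2m}$. The hypercontractive inequality~\cite[Chapter 10]{OD14} states that $\|\mathrm{T}_\rho g\|_r\leqslant\|g\|_p$ whenever $1\leqslant p\leqslant r$ and $\rho^2(r-1)\leqslant p-1$. We take $r=k$ and $p=1+(k-1)\rho^2$. Given the strings $u_e$, the players' strings are independent. By H\"older's inequality, the probability that all labels equal $c$ is therefore
$$\E_u\prod_i(\mathrm{T}_\rho g_i)(u_i,u_{i+1})\leqslant\prod_i\|\mathrm{T}_\rho g_i\|_k\leqslant\prod_i\|g_i\|_p=m^{-2k/p}.$$
Summing over the $m^2$ codewords and using $1/p\geqslant1-(k-1)/\ln m$, we get
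\begin{equation}
\label{eq:kvclassical}
\val(G_m)\leqslant e^{2k(k-1)}\,m^{-(2k-2)}.
\end{equation}

\paragraph{The entangled value.} For $y\in\F_2^m$, let $v_y=m^{-1/2}((-1)^{y_1},\ldots,(-1)^{y_m})$. The vectors indexed by a coset of $W$ form a real orthonormal basis. The two players on each edge share a maximally entangled state of local dimension $m$. Each of them measures it in the basis given by their coset, and on outcome $v_w$ answers $\tau(w)$ for that edge.

Fix $c\in\Gamma$ and an edge $e$, and let $y,y'$ be the strings of the two players on $e$. Both players match $c_e$ exactly when their outcomes are $v_{y+h(c_e)}$ and $v_{y'+h(c_e)}$. Given $y$ and $y'$, this has probability
$$\frac1m\langle v_{y+h(c_e)},v_{y'+h(c_e)}\rangle^2=\frac1m\langle v_y,v_{y'}\rangle^2.$$
Since $\E\langle v_y,v_{y'}\rangle=\rho^2$, the average of this probability is at least $\rho^4/m$. Different edges are independent, and different codewords give disjoint events. Hence
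\begin{equation}
\label{eq:kvquantum}
\val^*(G_m)\geqslant m^2\Big(\frac{\rho^4}m\Big)^k=(\ln m)^{-2k}\,m^{-(k-2)}.
\end{equation}
Letting $m\to\infty$ in~\eqref{eq:kvclassical} and~\eqref{eq:kvquantum} proves the first part of Theorem~\ref{thm:tight}.

\paragraph{Removing the private coins.} The predicate of $G_m$ is not determined by the tuple $x$ of questions, but this can be arranged at a negligible cost. Give each player an additional independent uniform index $w^i\in[N]$. For each pair $(x,w)$, fix once and for all a challenge drawn independently from $\mu$ conditioned on $x$, and use the predicate of that challenge.

The winning probability of a fixed strategy is now a weighted average of independent $[0,1]$-valued variables, with weights at most $N^{-k}$. By Hoeffding's inequality, it deviates from its mean by more than $\zeta$ with probability at most $2\exp(-2\zeta^2N^k)$. For each of the $\exp(O_{m,k}(N))$ deterministic strategies, the mean is at most $\val(G_m)$. For the entangled strategy above, which ignores $w$, the mean is its original winning probability. Take $\zeta=m^{-2k}$ and $N$ large. By a union bound, some choice of challenges preserves both~\eqref{eq:kvclassical} and~\eqref{eq:kvquantum} up to an additive $m^{-2k}$.

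\subsection{The power of \texorpdfstring{$\eps$}{epsilon} in Theorem~\ref{thm:main}}

Let $m$ be a large odd integer. In the odd cycle game, the first player receives a uniform $x\in\Z_m$. The second player receives $y$, which equals $x$ with probability $1/2$ and equals each of $x+1$ and $x-1$ with probability $1/4$. Each answers a bit, and the two bits must be equal exactly when $x=y$. The classical value is $1-1/(2m)$, and Raz~\cite{Raz11} showed that the classical value of the $n$-fold repetition is at least $1-O(\sqrt n/m)$.

Form $G$ by adding $k-2$ players who receive $y$ and must give the same answer as the second player. This is a unique game. The new players can copy the second player's deterministic strategy, so the classical values of the game and of its repetitions are unchanged. By Theorem~\ref{thm:gap},
$$1-\frac1{2m}\leqslant\val^*(G)\leqslant\Big(1-\frac1{2m}\Big)^{1/4}\leqslant1-\frac1{8m}.$$
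Thus $\eps=1-\val^*(G)$ lies between $1/(8m)$ and $1/(2m)$.

By Raz's bound, there is an absolute constant $c>0$ such that $\val(G^{\otimes r})\geqslant1/2$ for all $r\leqslant n_0=\lceil cm^2\rceil$. Splitting the $n$ coordinates into groups of size at most $n_0$, and playing each group separately, gives
$$\val^*(G^{\otimes n})\geqslant\val(G^{\otimes n})\geqslant2^{-\lceil n/n_0\rceil}\geqslant\frac12\exp(-64\eps^2n/c).$$
This proves the second part of Theorem~\ref{thm:tight}.\qed

\end{document}
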